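\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\II}{$\mathrm{II}_1$}

\begin{document}

\title[The Connes--Jones property (T)]
{The Connes--Jones property (T) is a $C^*$-algebraic property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the $C^*$-analogues of Kazhdan's property (T) are
related to the property of Connes and Jones. A unital $C^*$-algebra
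$A$ has strong property (T) if and only if a canonical Hilbert module
over $A\otimes_{\max}A^{\op}$ is self-dual, and if and only if two
conditions hold: a von Neumann algebraic form of (T), and the existence
of $u_1,\dots,u_n\in A$ such that each element annihilated by all
traces equals $\sum[u_i,a_i]$ with $a_i\in A$.

It follows that a \II\ factor has the Connes--Jones property if and
only if it has Bekka's property (T) as an abstract $C^*$-algebra. Every
such factor is generated by a finitely generated simple $C^*$-algebra
with a unique trace and strong property (T), but it need not be
generated by a Kazhdan group. Finally, we answer a question of Leung
and Ng by showing that property (T) does not imply strong property (T).
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

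Kazhdan's property (T) of a group can be expressed through almost
invariant vectors or through an isolated point of the unitary dual
(see \cite{BHV}). Both forms have been carried over to operator
algebras.

The first form was adapted to factors by Connes and Jones \cite{CJ} and
to $C^*$-algebras by Bekka \cite{Bekka}. A quantitative version is due
to Leung and Ng \cite{LN}. For a unital $C^*$-algebra $A$ put
$A^e=A\otimes_{\max}A^{\op}$. By a \emph{bimodule} we mean a Hilbert
space $H$ with commuting unital left and right $*$-actions of $A$,
that is, with a representation of $A^e$. A vector $\xi$ is
\emph{central} if $a\xi=\xi a$ for all $a\in A$, and $H^A$ is the space
of central vectors. The letter $F$ always denotes a non-empty finite
set of unitaries of the algebra, and
$$
|\xi|_F=\sum_{u\in F}\|u\xi-\xi u\|.
$$

\begin{dfn}\label{dfn:T}
The algebra $A$ has \emph{property} (T) if there are $F$ and $\e>0$
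such that $H^A\ne0$ for each bimodule $H$ containing a unit vector with
$|\xi|_F<\e$. It has \emph{strong property} (T) if there are $F$ and
$\kappa>0$ such that in each bimodule
\begin{equation}\label{eq:gap}
\dist(\xi,H^A)\le\kappa\,|\xi|_F,\qquad \xi\in H
\end{equation}
(see \cite[Lemma 2.2, Theorem 3.4]{LN} for this form of the
definition). A finite factor is CJ (has the \emph{Connes--Jones
property}) if the first condition holds for all bimodules with
\emph{normal} actions.
\end{dfn}

If $A$ has property (T), then each finite factor generated by a
representation of $A$ is CJ. In the opposite direction, Bekka proved
that $C^*(G)$ and $C^*_r(G)$ have property (T) when the von Neumann
algebra $L(G)$ has it. His proof passes through the group $G$. For a
general algebra the difficulty is that a $C^*$-algebra has many
bimodules which are singular with respect to all its traces, and the
condition of Connes and Jones does not mention them. Leung and Ng asked
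whether (T) and strong (T) coincide \cite[Section 2]{LN}.

The second form was taken up by Pavlov and Troitsky \cite{PT}. Their
property $(\mathrm{T_1P})$ requires an isolated finite-dimensional
point in the spectrum $\widehat A$. They showed that, for separable
$A$, it holds exactly when some countably generated self-dual Hilbert
$A$-module fails to be finitely generated projective. By a result of
Brown \cite{Brown}, property (T) makes all finite-dimensional points of
$\widehat A$ isolated. But a \II\ factor has no such points at all.

In the present paper we show that the three approaches fit together.
Isolated points and self-dual modules have to be looked for over $A^e$
instead of $A$, and the difference between the $C^*$-algebraic and the
von Neumann algebraic properties is a condition on commutators.

Let $\Omega_A$ be the closed right ideal of $A^e$ generated by the
elements
$$
d(a)=a\otimes1-1\otimes a^{\op},\qquad a\in A.
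$$
It is a Hilbert $A^e$-module with the inner product $x^*y$. Let $M_A$
be the largest finite direct summand of the von Neumann algebra
$A^{**}$. If $A$ has exactly one tracial state $\tau$, then $M_A$ is
the factor $\pi_\tau(A)''$.

\begin{dfn}\label{dfn:FC}
A unital $C^*$-algebra $A$ is WT (has \emph{$W^*$-property} (T)) if,
for some $F\subset A$ and $\kappa$, inequality (\ref{eq:gap}) holds in
all normal $M_A$-bimodules. It is FC (has the \emph{finite commutator
property}) if, for some $F\subset A$, each $x\in A$ annihilated by all
tracial states has the form
\begin{equation}\label{eq:comm}
x=\sum_{u\in F}(ua_u-a_uu),\qquad a_u\in A.
\end{equation}
\end{dfn}

\medskip\noindent
{\bf Main Theorem.}\ {\em For a unital $C^*$-algebra $A$ the following
conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ has strong property {\rm (T)};
\item the Hilbert module $\Omega_A$ is self-dual;
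\item $A$ is {\rm WT} and {\rm FC}.
\end{enumerate}
If $A$ has exactly one tracial state $\tau$ and $L^2(A,\tau)$ is
separable, then they are also equivalent to each of the following:
\begin{enumerate}[\rm (i)]
\setcounter{enumi}{3}
\item $A$ has property {\rm (T)};
\item $L^2(A,\tau)$ is an isolated point of the spectrum of $A^e$;
\item the factor $\pi_\tau(A)''$ is {\rm CJ} and $A$ is {\rm FC}.
\end{enumerate}}

\medskip
The algebra $A$ is not assumed to be separable, so it can be a \II\
factor. We shall see that a \II\ factor is FC precisely when it does
not have property $\Gamma$. This leads to the next theorem, which says
that Bekka's definition recovers the whole class of Connes and Jones.

\begin{teo}\label{teo:factors}
For a \II\ factor $M$ the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $M$ is {\rm CJ};
\item $M$ has property {\rm (T)} as a $C^*$-algebra;
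\item $M$ has strong property {\rm (T)} as a $C^*$-algebra;
\item $M$ contains a weakly dense, finitely generated, simple unital
$C^*$-subalgebra $A$ with a unique tracial state and strong property
{\rm (T)}.
\end{enumerate}
The algebra in {\rm (d)} can be chosen to contain any given countable
subset of $M$.
\end{teo}

The standard source of CJ factors is the fact that a \II\ factor
generated by a unitary representation of a discrete Kazhdan group is
CJ. It is natural to ask whether the algebra in (d) can be replaced by
such a group, or at least by a finitely presented algebra. Here a
\emph{finitely presented} $C^*$-algebra is the universal one on
finitely many unitaries subject to finitely many relations
$\|r_j\|\le\e_j$, where the $r_j$ are $*$-polynomials over
$\mathbb Q(i)$ and the $\e_j\ge0$ are rational.

\begin{teo}\label{teo:groups}
Let $M$ be a {\rm CJ} factor of type \II.
\begin{enumerate}[\rm (a)]
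\item For all $t>0$ outside a countable set, the amplification $M^t$ is
a {\rm CJ} factor which is generated neither by a unitary
representation of a discrete Kazhdan group nor by a representation of a
finitely presented $C^*$-algebra with property {\rm (T)}.
\item The algebra $A$ in Theorem~{\rm\ref{teo:factors}(d)} can be
chosen so that it is not Morita equivalent to any quotient of a
finitely presented $C^*$-algebra with property {\rm (T)}.
\end{enumerate}
\end{teo}

Thus Shalom's theorem that each discrete Kazhdan group is a quotient of
a finitely presented one \cite[Theorem 6.7]{Shalom} does not extend to
$C^*$-algebras. We do not know whether every CJ factor has \emph{some}
amplification generated by a Kazhdan group.

The Main Theorem answers the question of Leung and Ng positively for
separable algebras with a unique trace. Example~\ref{ex:LN} shows that
in general the answer is negative.

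\begin{rk}
Several ingredients of the proofs are known. The passage between almost
invariant functionals and almost central vectors goes back to Connes
\cite[Theorem 2.1]{Con76}. Proposition~\ref{prop:proj} is modelled on
the Kazhdan projection of a group \cite{AW}. For algebras without
traces, the fact that each element is a finite sum of commutators is
due to Pop \cite{Pop}. Lemma~\ref{lem:count} is the separability
argument of Connes \cite{Con80} and Popa \cite{Popa}. Ioana combined
this argument with Shalom's theorem to show that only countably many
amplifications of an ergodic equivalence relation with property (T)
come from free actions \cite{Io1}; see also \cite[Section 10]{Io2} for
group factors. Our proof of Theorem~\ref{teo:groups}(a) follows his
scheme.
\end{rk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

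We refer to \cite{MT} for Hilbert modules and to \cite{Tak} for von
Neumann algebras. A Hilbert module is \emph{self-dual} if each bounded
module map from it to the algebra is the inner product with one of its
elements. Finitely generated projective modules over unital algebras
are self-dual.

All conditions in Definitions \ref{dfn:T} and \ref{dfn:FC} remain true
when $F$ is enlarged. Property (T) passes to quotients. The vector
functional of a central vector is tracial, and a central unit vector
with trace $\tau$ generates a copy of the bimodule $L^2(A,\tau)$.

Let $z$ be the central projection of $A^{**}$ with $M_A=zA^{**}$. We
regard elements of $A^*$ as normal functionals on $A^{**}$. By the
uniqueness of the Jordan decomposition, a bounded tracial functional is
a linear combination of tracial states. Hence it vanishes on $1-z$. We
write $A_0$ for the common kernel of all tracial states ($A_0=A$ if
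there are none). The two actions on a bimodule $H$ extend to commuting
normal actions of $A^{**}$. The subbimodule $zHz$ is then a normal
$M_A$-bimodule, and its $A$-central vectors are $M_A$-central.

For a functional $\om$ and a unitary $u$ put $\om^u(x)=\om(uxu^*)$.

\begin{teo}[{\cite[Lemma 2.10]{Haa}}]\label{teo:standard}
Let $L^2(N)$ be the standard bimodule of a von Neumann algebra $N$.
Each positive $\f\in N_*$ is the vector functional of a unique vector
$\xi_\f$ in the positive cone of $L^2(N)$. One has
$\xi_{\f^u}=u^*\xi_\f u$ and $\|\xi_\f-\xi_\psi\|^2\le\|\f-\psi\|$.
\end{teo}

A \II\ factor has \emph{property $\Gamma$} if for each $F$ it contains
unitaries $w_n$ of trace zero with $\|[u,w_n]\|_2\to0$ for all
$u\in F$.

\begin{teo}\label{teo:known}
Let $M$ be a \II\ factor with trace $\tau$.
\begin{enumerate}[\rm (1)]
\item {\rm (\cite[Theorem 2.1]{Con76})} If $M$ does not have property
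$\Gamma$, then {\rm (\ref{eq:gap})} holds in $L^2(M)$ for some $F$ and
$\kappa$.
\item {\rm (\cite{CJ}, \cite[Chapter 4]{Popa})} If $M$ is {\rm CJ},
then $M$ does not have property $\Gamma$, it is finitely generated as a
von Neumann algebra, and all its amplifications $M^t$, $0<t<\infty$,
are {\rm CJ}.
\item {\rm (Dixmier, see \cite[Theorem 8.3.5]{KR})} For $x\in M$, the
scalar $\tau(x)1$ lies in the norm closed convex hull of the unitary
conjugates of $x$. In particular, $\tau$ is the only tracial state.
\item {\rm (Noncommutative Lusin theorem, \cite[Theorem II.4.15]{Tak})}
Let $B\subset M$ be a weakly dense unital $C^*$-subalgebra, $x\in M$
and $\e>0$. Then there are $b\in B$ and a projection $e\in M$ with
$\tau(1-e)<\e$ and $(x-b)e=0$.
\end{enumerate}
\end{teo}

We need Rosenberg's theorem for algebras which may be non-separable, so
we recall its proof.

\begin{lem}[\cite{Ros}]\label{lem:Ros}
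Let $J\ne0$ be a $C^*$-algebra acting irreducibly on a separable
Hilbert space $H$. If all irreducible representations of $J$ are
equivalent, then $J=K(H)$.
\end{lem}

\begin{proof}
Let $D\subset J$ be a maximal commutative $C^*$-subalgebra. A character
of $D$ extends to a pure state of $J$, so it is given by a joint
eigenvector in $H$. Different characters have orthogonal eigenvectors.
Thus the spectrum of $D$ is countable and has an isolated point. For
the corresponding projection $e$ the algebra $eJe$ commutes with $D$,
whence $eJe=\CC e$. So $e$ has rank one and $J\supset K(H)$. The
quotient $J/K(H)$ has no irreducible representations.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some properties of $\Omega_A$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $d(a)^*=d(a^*)$, in each bimodule we have
$(\Omega_AH)^\perp=H^A$. For the same reason the positive element
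$$
\Delta_F=\sum_{u\in F}d(u)^*d(u)
$$
belongs to $\Omega_A$. It vanishes on central vectors and satisfies
\begin{equation}\label{eq:lap}
|\xi|_F^2\le|F|\,\<\Delta_F\xi,\xi\>.
\end{equation}
We call $p\in A^e$ a \emph{Kazhdan projection} if it acts in each
bimodule $H$ as the orthogonal projection onto $H^A$.

\begin{prop}\label{prop:proj}
For a unital $C^*$-algebra $A$ the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $A$ has strong property {\rm (T)};
\item $\Omega_A$ is finitely generated projective;
\item $\Omega_A$ is self-dual;
\item $A^e$ contains a Kazhdan projection.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). By (\ref{eq:gap}) and (\ref{eq:lap}), in each
bimodule $\Delta_F\ge c=(\kappa^2|F|)^{-1}$ on $(H^A)^\perp$. Hence the
spectrum of $\Delta_F$ lies in $\{0\}\cup[c,\infty)$. Its spectral
projection $q$ for $[c,\infty)$ belongs to $\Delta_FA^e\subset\Omega_A$,
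and $1-q$ always projects onto the central vectors. Thus
$d(a)^*(1-q)=0$, that is, $qd(a)=d(a)$ for all $a$. Therefore
$\Omega_A=qA^e$.

(b)$\Rightarrow$(c) holds for all Hilbert modules over unital algebras.

(c)$\Rightarrow$(d). Apply self-duality to the inclusion
$\Omega_A\to A^e$. We get $q\in\Omega_A$ with $x=q^*x$ for all
$x\in\Omega_A$. Taking $x=q$ shows that $q$ is a projection. So
$\Omega_A=qA^e$, and $1-q$ is a Kazhdan projection.

(d)$\Rightarrow$(a). Let $p$ be a Kazhdan projection. If (a) fails,
then for all $F$ and $\e>0$ some bimodule contains a unit vector $\xi$
with $p\xi=0$ and $|\xi|_F<\e$. A cluster point of the resulting net of
vector states on $A^e$ vanishes on $p$ and on all $\Delta_F$. Its GNS
vector is central and is annihilated by $p$, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The property FC}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

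We first transfer inequality (\ref{eq:gap}) from vectors to
functionals.

\begin{lem}\label{lem:L1}
Let $N$ be a von Neumann algebra and $T\subset N_*$ the space of normal
tracial functionals. If {\rm (\ref{eq:gap})} holds in $L^2(N)$, then
there is a constant $C$ such that
$$
\dist(\om,T)\le C\sum_{u\in F}\|\om^u-\om\|,\qquad\om\in N_*.
$$
\end{lem}

\begin{proof}
Let $\om,\rho\in N_*$ be hermitian, of norm at most $2$, and let
$\|\om-\rho\|\le\delta$. We claim that their positive parts satisfy
\begin{equation}\label{eq:plus}
\|\om_+-\rho_+\|\le4\sqrt\delta+3\delta.
\end{equation}
Let $e$ be the support of $\om_+$. Since
$\|\om_+\|=\sup_{0\le x\le1}\om(x)$, and similarly for $\rho$, we have
$\rho(e)\ge\|\om_+\|-\delta\ge\|\rho_+\|-2\delta$. In other words,
$$
\rho_+(1-e)+\rho_-(e)\le2\delta.
$$
For $\|x\|\le1$ the Cauchy--Schwarz inequality now gives
\begin{align*}
|\rho_+(x)-\rho(exe)|
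&\le|\rho_+((1-e)x)|+|\rho_+(ex(1-e))|+|\rho_-(exe)|\\
&\le4\sqrt\delta+2\delta.
\end{align*}
Also $|\rho(exe)-\om_+(x)|=|(\rho-\om)(exe)|\le\delta$. This proves
(\ref{eq:plus}).

It suffices to prove the lemma for hermitian functionals. Suppose it
fails. After rescaling and subtracting hermitian elements of $T$, we
obtain hermitian $\om_n$ with
$$
\dist(\om_n,T)=1,\qquad\|\om_n\|\le2,\qquad
\|\om_n^u-\om_n\|\to0\quad(u\in F).
$$
Put $\f_n=(\om_n)_+$. By (\ref{eq:plus}), $\|\f_n^u-\f_n\|\to0$ for
$u\in F$. By Theorem~\ref{teo:standard}, $|\xi_{\f_n}|_F\to0$. So there
are central vectors $\eta_n$ with $\|\xi_{\f_n}-\eta_n\|\to0$. Their
vector functionals lie in $T$, hence $\dist(\f_n,T)\to0$. The same
applies to the negative parts. Thus $\dist(\om_n,T)\to0$, a
contradiction.
\end{proof}

Consider the bounded linear map
$$
D\colon A^F\to A,\qquad D\bigl((a_u)\bigr)=\sum_{u\in F}[u,a_u].
$$
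Property FC says that its range is $A_0$ for some $F$. The $u$-th
component of $D^*\om$ is the functional $a\mapsto\om(ua-au)$. The
substitution $a=xu^*$ shows that its norm is $\|\om^u-\om\|$.

If $A$ is FC, then by the open mapping theorem there is a constant $C$
such that (\ref{eq:comm}) can always be solved with
$\|a_u\|\le C\|x\|$. We then call $(F,C)$ a \emph{commutator pair}. The
next lemma shows that such a pair controls the singular part of an
arbitrary bimodule.

\begin{lem}\label{lem:normal}
Let $(F,C)$ be a commutator pair for $A$, and let $\xi$ be a unit
vector of a bimodule. Then
$$
\|\xi-z\xi z\|^2\le4C\,|\xi|_F.
$$
If $A$ has a unique tracial state $\tau$, then the states
$\f(x)=\<x\xi,\xi\>$ and $\psi(x)=\<\xi x,\xi\>$ are at distance at
most $4C|\xi|_F$ from $\tau$.
\end{lem}

\begin{proof}
For a unitary $u$ we have $\|u^*\xi-\xi u^*\|=\|u\xi-\xi u\|$ and
$$
\f(ua-au)=\<a\xi,u^*\xi-\xi u^*\>-\<a(u\xi-\xi u),\xi\>.
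$$
Hence the restriction of $\f$ to $A_0$ has norm at most $2C|\xi|_F$. By
the Hahn--Banach theorem, $\f$ is within $2C|\xi|_F$ of a functional
vanishing on $A_0$. Such a functional is tracial and vanishes on $1-z$.
Therefore $\f(1-z)\le2C|\xi|_F$. The same argument applies to $\psi$.
The left and right actions of $z$ are commuting projections, so
$$
\|\xi-z\xi z\|^2\le\f(1-z)+\psi(1-z)\le4C|\xi|_F.
$$
For the last assertion write $\f(x)-\tau(x)=\f(x-\tau(x)1)$, and
similarly for $\psi$. The element $x-\tau(x)1$ lies in $A_0$ and has
norm at most $2\|x\|$.
\end{proof}

\begin{teo}\label{teo:split}
A unital $C^*$-algebra has strong property {\rm (T)} if and only if it
is {\rm WT} and {\rm FC}. Moreover, any $F$ for which
{\rm (\ref{eq:gap})} holds in all bimodules can be used in
{\rm (\ref{eq:comm})}.
\end{teo}

\begin{proof}
Suppose (\ref{eq:gap}) holds in all bimodules. Then $A$ is WT. In
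addition, Lemma~\ref{lem:L1} applies to $N=A^{**}$. It shows that the
kernel of $D^*$ is the space $T$ of bounded tracial functionals, and
that $D^*$ is bounded below on $A^*/T$. By the closed range theorem,
the range of $D$ is the preannihilator of $T$, which is $A_0$.

Conversely, choose $F$ so large that $(F,C)$ is a commutator pair and
(\ref{eq:gap}) holds in all normal $M_A$-bimodules. Let $H$ be any
bimodule. Decompose $\xi\in H$ as $\xi_0+\xi_1$ with $\xi_0\in zHz$ and
$\xi_1\perp zHz$. Since $zHz$ is a subbimodule,
$|\xi_i|_F\le|\xi|_F$. If $\xi_1\ne0$, then Lemma~\ref{lem:normal}
applied to $\xi_1/\|\xi_1\|$ gives $\|\xi_1\|\le4C|\xi_1|_F$. Hence
\[
\dist(\xi,H^A)\le\dist(\xi_0,H^A)+\|\xi_1\|\le(\kappa+4C)\,|\xi|_F.
\qedhere
\]
\end{proof}

For a factor the map $D$ has a preadjoint. Because of this, property FC
can be checked on the single normal bimodule $L^2(M)$.

\begin{teo}\label{teo:gamma}
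A \II\ factor $M$ is {\rm FC} if and only if it does not have property
$\Gamma$.
\end{teo}

\begin{proof}
Suppose $M$ does not have property $\Gamma$, and take $F$ from
Theorem~\ref{teo:known}(1). The map $D\colon M^F\to M$ is the adjoint
of the restriction $D_*\colon M_*\to(M_*)^F$ of $D^*$. By
Lemma~\ref{lem:L1} with $N=M$, the map $D_*$ has kernel $\CC\tau$ and
closed range. So the range of $D$ is $\ker\tau$.

Conversely, let $(F,C)$ be a commutator pair, and let $w$ be a unitary
of trace zero. Write $w^*=\sum[u,a_u]$ with $\|a_u\|\le C$. Then
$$
1=\tau(ww^*)=\sum_{u\in F}\tau([w,u]a_u)\le C\sum_{u\in F}\|[w,u]\|_2.
$$
This excludes property $\Gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A description of algebras with property (T)}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of the Main Theorem]
The equivalence of (i), (ii) and (iii) is contained in
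Proposition~\ref{prop:proj} and Theorem~\ref{teo:split}.

Now let $\tau$ be the only tracial state of $A$ and put
$M=M_A=\pi_\tau(A)''$. Since $M$ is a factor, the bimodule
$L^2(M)=L^2(A,\tau)$ is irreducible and its central vectors are the
scalars. Any bimodule with a non-zero central vector contains a copy of
$L^2(M)$. We prove
(i)$\Rightarrow$(vi)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(i).

(i)$\Rightarrow$(vi). By Theorem~\ref{teo:split}, $A$ is FC and WT. The
latter implies that $M$ is CJ.

(vi)$\Rightarrow$(iv). Let $(F,C)$ be a commutator pair for $A$. Let a
finite set $E$ of unitaries of $M$ and a number $\e>0$ be as in the
definition of CJ. Fix a small $\delta>0$. By the Kaplansky density
theorem, for each $v\in E$ there is a unitary $\tilde v\in A$ with
$\|v-z\tilde v\|_2<\delta$. Put $F'=F\cup\{\tilde v:v\in E\}$.

Let $\xi$ be a unit vector of an $A$-bimodule $H$ with
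$|\xi|_{F'}<\delta$, and let $\eta=z\xi z$. By Lemma~\ref{lem:normal},
$\|\eta\|^2\ge1-4C\delta$. For $y=v-z\tilde v$ we have $\|y\|\le2$, so
the same lemma gives
$$
\|y\eta\|^2\le\f(y^*y)\le\delta^2+16C\delta,\qquad
\|\eta y\|^2\le\psi(yy^*)\le\delta^2+16C\delta.
$$
Since also $\|\tilde v\eta-\eta\tilde v\|<\delta$, we obtain
$$
|\eta|_E\le|E|\Bigl(\delta+2\sqrt{\delta^2+16C\delta}\Bigr).
$$
If $\delta$ is small enough in terms of $C$, $|E|$ and $\e$, then
$|\eta|_E<\e\|\eta\|$. Hence the normal $M$-bimodule $zHz$ has a
non-zero central vector, and so has $H$.

(iv)$\Rightarrow$(v). Take $F$ and $\e$ as in Definition~\ref{dfn:T},
and put $g(t)=\max\{0,\e^2/|F|-t\}$. The irreducible representations of
$A^e$ which do not vanish on $g(\Delta_F)$ form an open set containing
$L^2(M)$. By (\ref{eq:lap}), each of them has a unit vector with
$|\xi|_F<\e$. So it has a non-zero central vector and is equivalent to
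$L^2(M)$.

(v)$\Rightarrow$(i). Let $J$ be the ideal of $A^e$ whose spectrum is
the open set $\{L^2(M)\}$. It acts faithfully on $L^2(M)$, and by
Lemma~\ref{lem:Ros} its image is the algebra of compact operators. Let
$p\in J$ be the element which projects $L^2(M)$ onto $\CC1$. Each
bimodule is the direct sum of a multiple of $L^2(M)$ and a bimodule
annihilated by $J$. The second summand contains no copy of $L^2(M)$,
hence no non-zero central vector. Thus $p$ is a Kazhdan projection, and
Proposition~\ref{prop:proj} applies.
\end{proof}

\begin{rk}\label{rk:T1P}
Condition (v) extends the definition of \cite{PT}. Suppose that $A$ has
a unique tracial state and that $M=M_A$ is finite-dimensional. Then $A$
has exactly one finite-dimensional irreducible representation. If it is
isolated, then $M$ is a direct summand of $A$, so $M^e$ is a direct
summand of $A^e$ and (v) holds. Conversely, $A\otimes M^{\op}$ is a
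quotient of $A^e$ with spectrum $\widehat A$, so (v) makes this
representation isolated. Thus in this case (v) is exactly property
$(\mathrm{T_1P})$.
\end{rk}

We can now list all von Neumann algebras which have property (T) as
$C^*$-algebras. Matrix algebras are included among the CJ factors.

\begin{teo}\label{teo:vN}
For a von Neumann algebra $N$, regarded as a $C^*$-algebra, the
following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $N$ has strong property {\rm (T)};
\item $N$ has property {\rm (T)};
\item the largest finite summand of $N$ is a direct sum of finitely
many (possibly zero) {\rm CJ} factors.
\end{enumerate}
\end{teo}

\begin{proof}
(a)$\Rightarrow$(b) is clear.

(c)$\Rightarrow$(a). A CJ factor $M$ of type \II\ has a unique tracial
state, has separable $L^2(M)$, and is FC, by Theorems \ref{teo:known}
and \ref{teo:gamma}. By the Main Theorem and
Proposition~\ref{prop:proj} it has a Kazhdan projection. For a matrix
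algebra $M$ this is clear from $M^e=B(L^2(M))$. A properly infinite
algebra has no tracial states, so $0$ is its Kazhdan projection. For a
finite direct sum, the sum of the Kazhdan projections of the summands
is a Kazhdan projection.

(b)$\Rightarrow$(c). Passing to a quotient, we may assume that $N$ is
finite. A factor with property (T) is CJ, so it suffices to show that
the center of $N$ is finite-dimensional.

Suppose it is not. Take non-zero, mutually orthogonal central
projections $z_n$ and tracial states $\tau_n$ with $\tau_n(z_n)=1$. Let
$F$ be as in the definition of (T) and put $B=C^*(F)$. Passing to a
subsequence, we may assume that $\tau_n$ converges pointwise on $B$.
Let $\sigma$ and $\rho$ be weak$^*$ cluster points of $(\tau_{2n})$ and
$(\tau_{2n+1})$. These tracial states agree on $B$. Hence
$P=\pi_\sigma(N)''$ and $Q=\pi_\rho(N)''$ contain the same tracial von
Neumann algebra $R$ generated by $B$. The unit vector $1\otimes1$ of
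the $N$-bimodule $L^2(P)\otimes_RL^2(Q)$ commutes with $F$. But the
central projection $\sum z_{2n}$ acts on this bimodule as $1$ from the
left and as $0$ from the right. So there is no non-zero central vector,
a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dense subalgebras of CJ factors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By the Main Theorem, a weakly dense subalgebra of a CJ factor has
strong property (T) once it has a unique trace and is FC. Both
properties can be obtained by adjoining countably many elements. The
next lemma lets us store each new element in a small corner, so that
finitely many generators suffice.

\begin{lem}\label{lem:store}
Let $B$ be a weakly dense unital $C^*$-subalgebra of a \II\ factor $M$.
Let $q\in B$ be a projection such that $\sum_{i=1}^nb_i^*b_i=1$ for
some $b_i\in qB$. Then for each $x\in M$ there are
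$y_1,y_2,y_3\in qMq$ with $x\in C^*(B,y_1,y_2,y_3)$.
\end{lem}

\begin{proof}
Put $m=n^2$ and $\e=\tau(q)/(2m^2)$. By Theorem~\ref{teo:known}(4)
there is $b\in B$ such that the right support of $x-b$ has trace less
than $\e$. Enumerate the elements $b_i(x-b)b_j^*\in qMq$ as
$x_0,\dots,x_{m-1}$. Since
$$
x=b+\sum_{i,j}b_i^*\bigl(b_i(x-b)b_j^*\bigr)b_j,
$$
we have $x\in C^*(B,x_0,\dots,x_{m-1})$.

The left and right supports of each $x_k$ have trace less than $\e$.
Let $r\le q$ be the supremum of all these supports. Then $x_k\in rMr$
and $m\tau(r)\le\tau(q)$. So there is a unitary $v$ of $qMq$ such that
the projections $v^krv^{-k}$, $0\le k<m$, are mutually orthogonal. Put
$$
y_1=r,\qquad y_2=v,\qquad y_3=\sum_{k=0}^{m-1}v^kx_kv^{-k}.
$$
Then $x_k=rv^{-k}y_3v^kr$ for each $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:factors}]
Conditions (a), (b) and (c) are equivalent by Theorem~\ref{teo:vN}.
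Condition (d) implies (a), because an $A$-central vector of a normal
bimodule is $M$-central.

Let $M$ be CJ and let $S\subset M$ be countable. Fix a commutator pair
$(F,C)$ for $M$. For each separable unital $C^*$-subalgebra
$B\subset M$ choose a countable dense subset $B^\circ$ of
$B\cap\ker\tau$. Choose also a countable set $B^+\subset M$ such that
for all $x\in B^\circ$:
\begin{enumerate}[\rm (1)]
\item $x=\sum_{u\in F}[u,a_u]$ with $a_u\in B^+$ and
$\|a_u\|\le C\|x\|$;
\item $0$ lies in the norm closed convex hull of the elements $vxv^*$,
where $v$ runs over the unitaries in $B^+$.
\end{enumerate}
The second condition can be met by Theorem~\ref{teo:known}(3).

Let $B_0$ be generated by $F$, a finite generating set of the von
Neumann algebra $M$, and a unital copy of the CAR algebra. The CAR
algebra is generated by two copies of the algebra of continuous
functions on the Cantor set, so $B_0$ is finitely generated. Choose
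non-zero, mutually orthogonal projections $q_1,q_2,\dots$, each lying
in a unital matrix subalgebra of the CAR algebra. They satisfy the
hypothesis of Lemma~\ref{lem:store} for $B=B_0$.

We construct $B_0\subset B_1\subset\dots$ by induction. At step
$l\ge1$ pick an element $x_l\in S\cup B_0^+\cup\dots\cup B_{l-1}^+$. By
a diagonal enumeration we arrange that each element of $S$ and of every
$B_k^+$ is picked at some step. Apply Lemma~\ref{lem:store} to $B_0$,
$q_l$ and $x_l$, and rescale the result to get contractions
$y_{1,l},y_{2,l},y_{3,l}\in q_lMq_l$. Let $B_l$ be generated by them
and $B_{l-1}$. Then $x_l\in B_l$.

Let $A$ be the norm closure of $\bigcup B_l$. It is weakly dense in $M$
and contains $S$ and all the sets $B_l^+$. It is generated by $B_0$ and
the three elements
$$
Y_i=\sum_{l\ge1}2^{-l}y_{i,l},\qquad i=1,2,3,
$$
because $y_{i,l}=2^lq_lY_iq_l$. So $A$ is finitely generated.

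The set $X=\bigcup B_l^\circ$ is dense in $A\cap\ker\tau$. By (2), for
each $x\in A$ the scalar $\tau(x)1$ is a norm limit of convex
combinations of conjugates of $x$ by unitaries of $A$. Hence $\tau$ is
the only tracial state of $A$. Also, a closed ideal containing
$x\ne0$ contains $\tau(x^*x)1\ne0$, so $A$ is simple.

Each element of $A\cap\ker\tau$ is the sum of an absolutely convergent
series of elements of $X$. Summing the solutions given by (1) shows
that $A$ is FC. Since $\pi_\tau(A)''=M$, condition (vi) of the Main
Theorem holds, and $A$ has strong property (T).
\end{proof}

Chifan, Drimbe and Ioana proved that every tracial von Neumann algebra
with separable predual embeds into a CJ factor
\cite[Theorem~A]{CDI}. Together with Theorem~\ref{teo:factors} this
gives a $C^*$-algebraic version of their result.

\begin{cor}
Each separable unital $C^*$-algebra with a faithful tracial state
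embeds into a finitely generated simple unital $C^*$-algebra with a
unique tracial state and strong property {\rm (T)}.
\end{cor}

We turn to Theorem~\ref{teo:groups}. Let $M$ be a \II\ factor with
separable predual, and let $\M=M\,\overline\otimes\,B(\ell^2)$ with its
usual trace $\Tr$. Then $M^t=e\M e$ for a projection $e$ with
$\Tr e=t$. Call a $*$-homomorphism $\pi\colon A\to\M$
\emph{irreducible} if $e=\pi(1)$ is non-zero, has finite trace, and
$\pi(A)'\cap e\M e=\CC e$.

\begin{lem}\label{lem:count}
If $A$ has property {\rm (T)}, then there are at most countably many
irreducible homomorphisms $A\to\M$ up to conjugation by partial
isometries of $\M$.
\end{lem}

\begin{proof}
Take $F\ni1$ and $\e$ as in Definition~\ref{dfn:T}. To an irreducible
$\pi$ assign the point $(\pi(u))_{u\in F}$ of the separable Hilbert
space $L^2(\M)^F$. By the Lindel\"of property, it suffices to show that
an irreducible $\rho$ is conjugate to $\pi$ whenever its point is close
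enough to that of $\pi$.

Put $e=\pi(1)$ and $f=\rho(1)$. The space $eL^2(\M)f$ is an
$A$-bimodule through $\pi$ and $\rho$. Its vector $\xi=ef$ satisfies
$$
\pi(u)\xi-\xi\rho(u)=e(\pi(u)-\rho(u))f,\qquad
\|\xi\|_2\ge\|e\|_2-\|e-f\|_2.
$$
So $|\xi|_F<\e\|\xi\|_2$ if the two points are close, and there is a
non-zero central vector $\eta$. Let $w\in e\M f$ be the partial
isometry in its polar decomposition. By the uniqueness of this
decomposition, $\pi(u)w\rho(u)^*=w$ for all unitaries $u\in A$. The
non-zero projections $ww^*$ and $w^*w$ commute with $\pi(A)$ and
$\rho(A)$ respectively. Hence $ww^*=e$, $w^*w=f$ and
$\pi=w\rho(\cdot)w^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:groups}]
There are countably many finitely presented $C^*$-algebras. By
Lemma~\ref{lem:count}, the irreducible homomorphisms into $\M$ from
those with property (T) fall into at most countably many conjugacy
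classes. Let $\pi_1,\pi_2,\dots$ represent them.

(a) All $M^t$ are CJ by Theorem~\ref{teo:known}(2). If $M^t$ is
generated by a representation of a finitely presented $C^*$-algebra
with property (T), then $t=\Tr\pi_k(1)$ for some $k$. This also covers
the case of groups. Indeed, a discrete Kazhdan group is a quotient of a
finitely presented Kazhdan group $G$ \cite[Theorem 6.7]{Shalom}, and
$C^*(G)$ is finitely presented and has property (T) \cite{Bekka}.

(b) Let $Q_k$ be the image of $\pi_k$. A unital $C^*$-algebra Morita
equivalent to $Q_k$ is isomorphic to a corner of a matrix algebra over
$Q_k$. Since $Q_k$ is separable, there are at most countably many such
corners up to isomorphism, and they are separable. Let $\Sigma$ be the
set of traces of projections in those corners which have a unique
tracial state, for all $k$. It is countable. By
Theorem~\ref{teo:factors}, we can choose $A\subset M$ containing a
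projection whose trace is not in $\Sigma$.

Suppose $A$ is Morita equivalent to a quotient $Q$ of a finitely
presented algebra with property (T). Then $Q\cong eM_n(A)e$ for a
non-zero projection $e\in M_n(A)$. This algebra is weakly dense in
$eM_n(M)e$, so the quotient map defines an irreducible homomorphism
into $\M$. Hence $Q\cong Q_k$ for some $k$, which contradicts the
choice of $A$.
\end{proof}

We end with three examples.

\begin{ex}
Let $G$ be a discrete Kazhdan group with a finite generating set $F$,
and let $A$ be any quotient of $C^*(G)$. Kazhdan's inequality for the
representations $\xi\mapsto g\xi g^{-1}$ is (\ref{eq:gap}). By
Theorem~\ref{teo:split}, each element of $A$ annihilated by all tracial
states equals $\sum_{g\in F}[g,a_g]$ for some $a_g\in A$. In
particular, the linear span of the commutators is closed.

Suppose that $G$ has infinite center. Then $L(G)$ satisfies
(\ref{eq:gap}) in all normal bimodules, but by Theorem~\ref{teo:vN} it
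does not have property (T) as a $C^*$-algebra. So the equivalence of
(a) and (b) in Theorem~\ref{teo:factors} does not extend to arbitrary
finite von Neumann algebras.
\end{ex}

\begin{ex}
Neither of the properties WT and FC implies the other. The factor
$L(\mathbb F_2)$ does not have property $\Gamma$ and is not CJ, so it
is FC but not WT. For $A=K(\ell^2)+\CC1$ we have $M_A=\CC$, so $A$ is
WT. The character of $A$ is not isolated in $\widehat A$. By
Remark~\ref{rk:T1P} and the Main Theorem, $A$ is not FC.
\end{ex}

\begin{ex}\label{ex:LN}
We construct a separable $C^*$-algebra with a faithful tracial state
which has property (T) but not strong property (T).

Let $G=SL_3(\mathbb Z)$, and let $\pi_n\colon G\to U(d_n)$, $n\ge1$, be
pairwise inequivalent irreducible representations. Let
$B\subset\prod_nM_{d_n}$ be the image of $C^*(G)$ under $(\pi_n)$. Each
$\pi_n$ is an open and closed point of $\widehat G$
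\cite[Section 1.2]{BHV}, so it splits off a direct summand of
$C^*(G)$. Hence $B$ contains the ideal $J=\bigoplus_nM_{d_n}$ of
sequences tending to zero. Put
$$
A=\begin{pmatrix}B&J\\J&B\end{pmatrix}\subset\prod_nM_2(M_{d_n}).
$$
The unit $e_n$ of the $n$-th factor is central in $A$ and belongs to
the diagonal subalgebra $B\oplus B$. A weighted sum of the matrix
traces is a faithful tracial state.

The algebra $B\oplus B$ is a quotient of $C^*(G\times\mathbb Z/2)$, so
it has property (T) with some $F$ and $\e$. Let an $A$-bimodule $H$
contain a unit vector with $|\xi|_F<\e$. Then it contains a vector
$\eta\ne0$ commuting with $B\oplus B$, and in particular with all
$e_n$. If $e_n\eta\ne0$ for some $n$, then $e_nHe_n$ is a non-zero
bimodule over the full matrix algebra $e_nA$. Such a bimodule has a
non-zero central vector, and this vector is central for $A$. If
$e_n\eta=0$ for all $n$, then $M_2(J)$ annihilates $\eta$ from both
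sides. Since $A=(B\oplus B)+M_2(J)$, the vector $\eta$ itself is
central. Thus $A$ has property (T).

On the other hand, $\xi_n=\operatorname{diag}(1,-1)$ is a unit vector
of the bimodule $L^2(e_nA)$ and is orthogonal to its central vectors.
For $a=(a_{ij})\in A$ we have
$$
\|a\xi_n-\xi_na\|\le2\max\{\|a_{12}(n)\|,\|a_{21}(n)\|\}\to0,
$$
because $a_{12},a_{21}\in J$. Hence (\ref{eq:gap}) fails for all $F$
and $\kappa$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AW}
C.~A. Akemann and M.~E. Walter, \emph{Unbounded negative definite
functions}, Canad. J. Math. \textbf{33} (1981), 862--871.

\bibitem{Bekka}
B.~Bekka, \emph{Property {\rm (T)} for $C^*$-algebras}, Bull. London
Math. Soc. \textbf{38} (2006), 857--867.

\bibitem{BHV}
B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's property
{\rm (T)}}, Cambridge University Press, Cambridge, 2008.

\bibitem{Brown}
N.~P. Brown, \emph{Kazhdan's property T and $C^*$-algebras}, J. Funct.
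Anal. \textbf{240} (2006), 290--296.

\bibitem{CDI}
I.~Chifan, D.~Drimbe, and A.~Ioana, \emph{Embedding universality for
\II\ factors with property {\rm (T)}}, Adv. Math. \textbf{417} (2023),
108934; arXiv:2205.07442.

\bibitem{Con76}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math.
(2) \textbf{104} (1976), 73--115.

\bibitem{Con80}
A.~Connes, \emph{A factor of type \II\ with countable fundamental
group}, J. Operator Theory \textbf{4} (1980), 151--153.

\bibitem{CJ}
A.~Connes and V.~Jones, \emph{Property T for von Neumann algebras},
Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem{Haa}
U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math.
Scand. \textbf{37} (1975), 271--283.

\bibitem{Io1}
A.~Ioana, \emph{Cocycle superrigidity for profinite actions of property
{\rm (T)} groups}, Duke Math. J. \textbf{157} (2011), 337--367.

\bibitem{Io2}
A.~Ioana, \emph{$W^*$-superrigidity for Bernoulli actions of property
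{\rm (T)} groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1175--1226.

\bibitem{KR}
R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of
operator algebras, Vol.~II}, Academic Press, Orlando, 1986.

\bibitem{LN}
C.-W. Leung and C.-K. Ng, \emph{Property {\rm (T)} and strong property
{\rm (T)} for unital $C^*$-algebras}, J. Funct. Anal. \textbf{256}
(2009), 3055--3070.

\bibitem{MT}
V.~M. Manuilov and E.~V. Troitsky, \emph{Hilbert $C^*$-modules},
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{PT}
A.~A. Pavlov and E.~V. Troitsky, \emph{A $C^*$-analogue of Kazhdan's
property {\rm (T)}}, Adv. Math. \textbf{216} (2007), 75--88;
arXiv:math/0606724.

\bibitem{Pop}
C.~Pop, \emph{Finite sums of commutators}, Proc. Amer. Math. Soc.
\textbf{130} (2002), 3039--3041.

\bibitem{Popa}
S.~Popa, \emph{Correspondences}, INCREST preprint 56, 1986.

\bibitem{Ros}
A.~Rosenberg, \emph{The number of irreducible representations of simple
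rings with no minimal ideals}, Amer. J. Math. \textbf{75} (1953),
523--530.

\bibitem{Shalom}
Y.~Shalom, \emph{Rigidity of commensurators and irreducible lattices},
Invent. Math. \textbf{141} (2000), 1--54.

\bibitem{Tak}
M.~Takesaki, \emph{Theory of operator algebras I}, Springer, New York,
1979.

\end{thebibliography}

\end{document}
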